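\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Pic}{Pic}
\def\P{\mathfrak{P}}
\def\p{\mathfrak{p}}
\def\O{\mathcal{O}}
\def\f{\mathfrak{f}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Half-factorial orders: a short proof]{A short proof of the characterization of half-factorial orders in algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rago's characterization of half-factorial orders in number fields, including the bounds on the conductor. Beyond textbook algebra and ideal theory, it assumes only that every ray class contains a prime ideal.
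\end{abstract}

\maketitle

\section{Introduction}

A Noetherian domain is called half-factorial if the number of factors in a factorization into atoms (irreducible elements) depends only on the element being factored.

By a theorem of Carlitz \cite{Ca}, the principal order of a number field has this property exactly when the class number is one or two. For non-principal orders, Halter-Koch \cite{HK} settled the quadratic case, Kainrath \cite{Ka} the local problem, and Geroldinger, Kainrath and Reinhart \cite{GKR} the seminormal case. The general answer is the following theorem of Rago \cite[Theorem 1.1]{Ra1}, for which we give a simpler proof. We write $\A(R)$ for the set of atoms of a domain $R$.

\begin{theorem}\label{main}
Let $\O$ be an order in a number field $K$, and let $\f=\P_1^{k_1}\cdots\P_s^{k_s}$ be the prime factorization of its conductor in the principal order $\O_K$. Put $\p_i=\P_i\cap\O$, and let $\val_i$ be the $\P_i$-adic valuation. The following three conditions together are necessary and sufficient for $\O$ to be half-factorial.
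\begin{itemize}
\item[(i)] $|\Pic(\O_K)|\le 2$.
\item[(ii)] $\O\cdot\O_K^\times=\O_K$.
\item[(iii)] For each $i$, $\val_i(\A(\O_{\p_i}))\subseteq\{1,2\}$ and $k_i\le 4$. For each $i$ with $\P_i$ principal, $\val_i(\A(\O_{\p_i}))=\{1\}$ and $k_i\le 2$.
\end{itemize}
\end{theorem}

In \cite{Ra1}, condition (iii) is stated with the valuation given by a prime element of $(\O_K)_{\p_i}$. Under (ii) this valuation is $\val_i$, by Lemma \ref{local}.

The original proof of necessity quotes the bound $|\Pic(\O)|\le2$, the criterion for finite elasticity and three results of \cite{Ka}, and it treats the two class numbers separately. For sufficiency, it decomposes $\O$ into irreducible orders, handles these in three cases, and reassembles them in four more. Rago's later theorem on transfer Krull orders \cite{Ra2} is more general, but does not include the bounds on the $k_i$. Boynton, Coykendall, Moles and Morrow \cite{BCMM} give another proof that (ii) is necessary, starting from (i) and $|\Pic(\O)|\le 2$.

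Our proof needs neither $\Pic(\O)$, nor elasticities, nor a decomposition of $\O$, and it quotes no theorem of factorization theory. For necessity, we first determine the length of every element of a half-factorial order, before anything is known about the class group or the primes above $\p_i$. A single congruence $b^n+g^n\equiv1 \pmod{\f}$ makes this possible, and the three conditions are then derived from the result. For sufficiency, one application of the Chinese Remainder Theorem treats all the primes $\P_i$ at once.

Several ingredients are borrowed. The function $\lambda$ below is the cross number, which goes back to Skula \cite{Sk}, \'Sliwa \cite{Sl} and Zaks \cite{Za}. The boundary map $\partial$ and its nonnegativity are due to Coykendall \cite{Co}. The pigeonhole step in Proposition \ref{length} appears for prime elements in \cite[Proposition 2.4]{BCMM}, and the positivity of $\partial$ on nonunits is proved by a longer argument in \cite[Theorem 2.9]{BCMM}. Rago \cite{Ra1,Ra2} already works with generators of powers of prime ideals, and with units chosen to have prescribed local behavior. The two lemmas on finite fields in Section 3 are known, and we prove them in full.

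Section 2 fixes notation and relates $\O$ to its localizations. Section 3 shows that the bounds on the $k_i$ follow from the bounds on the values of atoms. Section 4 contains the proof of Theorem \ref{main}, followed by a corollary and an example.

\section{Preliminaries}

We keep the notation of Theorem \ref{main}. Recall that $\f$ is the largest ideal of $\O_K$ inside $\O$, and that $\O\cap\O_K^\times=\O^\times$. The ring $\O$ and its localizations are Noetherian, so their nonzero nonunits are products of atoms. For subsets $A,B$ of a ring, $A\cdot B$ always denotes the set of products $\{ab \mid a\in A,\ b\in B\}$.

For a nonzero prime ideal $\P$ of $\O_K$, let $\val_\P$ be its valuation, let $h_\P$ be the order of its ideal class, and let $a_\P$ be a generator of $\P^{h_\P}$. We abbreviate $h_i=h_{\P_i}$ and $a_i=a_{\P_i}$. Define a homomorphism
\[
\lambda\colon K^\times\to\mathbb{Q},\qquad \lambda(x)=\sum_\P\frac{\val_\P(x)}{h_\P}.
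\]
Every $x\in K^\times$ has a positive power in the group generated by $\O_K^\times$ and the $a_\P$. Hence $\lambda$ is the only homomorphism $K^\times\to\mathbb Q$ that is $0$ on $\O_K^\times$ and $1$ on every $a_\P$.

We use the classical theorem on primes in ray classes \cite[Chapter VII, Theorem 13.2]{Ne} in the following form.

\begin{itemize}
\item[(D)] \emph{If $\mathfrak a$ is a nonzero fractional ideal of $\O_K$ coprime to $\f$, then $\gamma\mathfrak a$ is a prime ideal for some $\gamma\in K^\times$ with $\val_i(\gamma-1)\ge k_i$ for all $i$. In particular, every ideal class contains a prime ideal.}
\end{itemize}

\begin{lemma}\label{local}
Suppose that $a_1,\dots,a_s$ can be chosen in $\O$, as is the case if {\rm(ii)} holds.
\begin{itemize}
\item[(a)] $(\O_K)_{\p_i}$ is the valuation ring of $\val_i$, and the units of $\O_{\p_i}$ are its elements of value $0$.
\item[(b)] $\O=\O_K\cap\O_{\p_1}\cap\dots\cap\O_{\p_s}$.
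\item[(c)] $\O_{\p_i}$ contains all $x\in K$ with $\val_i(x)\ge k_i$, but not all $x\in K$ with $\val_i(x)\ge k_i-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A prime of $\O_K$ above $\p_i$ contains $a_i$, so it equals $\P_i$. This gives the first claim. The second follows from $\p_i=\P_i\cap\O$.

(b) If $x$ lies in the intersection, the ideal $\{y\in\O\mid xy\in\O\}$ contains $\f$ and lies in no $\p_i$. The $\p_i$ are the only maximal ideals of $\O$ containing $\f$, so this ideal contains $1$.

(c) Localizing $\f\subseteq\O$ gives the first claim. If the second failed, (b) would give $\f\P_i^{-1}\subseteq\O$, contrary to the maximality of $\f$.
\end{proof}

\section{Local Orders}

The following two lemmas are needed only for the bounds on the $k_i$. The first is a special case of the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. We follow their method, extending scalars as in \cite[Section 3]{MZ}.

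\begin{lemma}\label{kneser}
Let $F_0\subseteq F$ be finite fields, let $V\subseteq F$ be an $F_0$-subspace of dimension $r\ge1$, and let $U$ be the span of $V\cdot V$. If no intermediate field $E\ne F_0$ satisfies $E\cdot U\subseteq U$, then $\dim U\ge 2r-1$.
\end{lemma}

\begin{proof}
By Galois theory, the intermediate fields of $F(X)/F_0(X)$ are the fields $E(X)$ with $F_0\subseteq E\subseteq F$. Extending scalars to $F_0(X)$ therefore preserves the hypothesis on $U$, as well as the dimensions. So we may assume instead that $F_0$ is infinite and that $F/F_0$ is a finite extension with finitely many intermediate fields.

Suppose that $\dim U\le 2r-2$, and let $0\ne a\in V$. Consider the pairs $(A,B)$ of subspaces of $F$ with
\[
1\in A,\qquad aV\subseteq B,\qquad A\cdot B\subseteq U,\qquad \dim A+\dim B=2r.
\]
One such pair is $(a^{-1}V,aV)$. Choose one with $\dim A$ minimal. For $0\ne b\in B$, the pair $(A\cap b^{-1}B,\ B+bA)$ has the same four properties, so $bA\subseteq B$ by minimality. Thus the field $E=F_0[A]$ satisfies $E\cdot B\subseteq B\subseteq U$. In particular $E\cdot aV\subseteq U$, and $E\ne F_0$ because $\dim A\ge 2r-\dim U\ge2$.

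Hence $V$ is the union of the finitely many subspaces $\{a\in V\mid E\cdot aV\subseteq U\}$ with $E\neq F_0$. Since $F_0$ is infinite, one of them equals $V$. Then $E\cdot U\subseteq U$, a contradiction.
\end{proof}

The second lemma is the fact for which \cite{Ra1} refers to Kainrath \cite[Theorem 2.6]{Ka}. We claim no novelty for its proof.

\begin{lemma}\label{field}
Let $V$ be an additive subgroup of a finite field $F$, with $1\in V$. If the set $U=V\cdot V$ is an additive subgroup, then it is a subfield.
\end{lemma}

\begin{proof}
Let $F_0$ be the subfield $\{x\in F\mid xU\subseteq U\}$, and let $q=|F_0|$. Replacing $V$ by its $F_0$-span does not change $V\cdot V$. So let $V$ be an $F_0$-space of dimension $r$. It has $N=1+q+\dots+q^{r-1}$ lines through $0$. We have $\dim U\ge 2r-1$ by Lemma \ref{kneser}, and every such line of $U$ is the product of two lines of $V$. Therefore
\[
N+q^{r-1}(N-1)=\frac{q^{2r-1}-1}{q-1}\le N+\frac{N}{2}(N-1).
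\]
As $N<2q^{r-1}$, this forces $N=1$. Thus $V=F_0=U$.
\end{proof}

\begin{proposition}\label{exponent}
In the situation of Lemma \ref{local}, fix $i$ and $h\in\{1,2\}$, and suppose that all atoms of $\O_{\p_i}$ have value at most $h$. Then:
\begin{itemize}
\item[(a)] $\O$ contains an element $t$ with $\val_i(t)=1$.
\item[(b)] Every nonzero $x\in\O_{\p_i}$ with $\val_i(x)\ge h$ has a divisor of value $h$ in $\O_{\p_i}$.
\item[(c)] $k_i\le 2h$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{local}(c), $\O_{\p_i}$ has an element of odd value, hence an atom of value $1$. Clear its denominator.

(b) Factor $x$ into atoms. If none has value $h$, then $h=2$ and all have value $1$, and we take the product of two of them.

(c) Let $F$ be the residue field of $\val_i$, and let $V_n\subseteq F$ be the additive group of residues of the elements $x/t^n$ with $x\in\O_{\p_i}$ and $\val_i(x)\ge n$. Then $1\in V_1\subseteq V_2\subseteq\cdots$, and $V_n=F$ for $n\ge k_i$. By (b),
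\[
V_{(n+1)h}=V_h\cdot V_{nh}\qquad\text{for all } n\ge1.
\]
So $V_{2h}=V_h\cdot V_h$ is a field by Lemma \ref{field}. By induction it contains every $V_{nh}$, whence $V_{2h}=F$.

If $k_i>2h$, then $V_{k_i-1}=F$. Every $x\in K$ with $\val_i(x)\ge k_i-1$ then differs from an element of $\O_{\p_i}$ by an element of value at least $k_i$, and so lies in $\O_{\p_i}$. This contradicts Lemma \ref{local}(c).
\end{proof}

\section{Proof of the Main Theorem}

\begin{proposition}\label{length}
If $\O$ is half-factorial, then every $a_\P$ can be chosen in $\O$, the function $\lambda$ takes only integer values, and $\lambda(u)=1$ for all $u\in\A(\O)$.
\end{proposition}

\begin{proof}
The length of a factorization is additive on $\O\setminus\{0\}$, so it extends to a homomorphism $\partial\colon K^\times\to\mathbb Z$. Fix $0\ne c\in\f$. For $0\ne x\in\O_K$ and all $n\ge1$ we have $cx^n\in\O$, so $\partial(c)+n\partial(x)\ge0$. Hence $\partial(x)\ge0$. It follows that $\partial$ vanishes on $\O_K^\times$.

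Call $\P$ \emph{good} if $\partial(a_\P)\geq 1$, and \emph{bad} if $\partial(a_\P)=0$. Let $\P$ be good, and let $n$ exceed the number of prime factors of $c\O_K$, counted with multiplicity. The element $ca_\P^n$ is a product of at least $n$ atoms of $\O$, so one of these atoms, say $u$, lies in no prime of $\O_K$ other than $\P$. Then $u=\varepsilon a_\P^m$ with $\varepsilon\in\O_K^\times$, and $1=\partial(u)=m\partial(a_\P)$ gives $m=1$. For good $\P$ we may therefore take $a_\P=u\in\O$, and $\partial(a_\P)=1$.

Suppose that there is a bad prime $\P_0$. Let $b$ be the product of the $a_\P$ over the bad primes dividing $\f\P_0$, and let $g\in\O$ be the corresponding product over the good ones. Each $\P_i$ contains exactly one of $b$ and $g$. So for a large multiple $n$ of $|(\O_K/\f)^\times|$, one of $b^n,g^n$ is $0$ and the other is $1$ modulo $\P_i^{k_i}$. Thus
\[
b^n+g^n\equiv1\pmod{\f},
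\]
and $b^n\in\O$. But $b^n$ is a nonunit with $\partial(b^n)=0$, which is impossible.

Hence $a_\P\in\O$ and $\partial(a_\P)=1$ for every $\P$. By the uniqueness of $\lambda$ we get $\partial=\lambda$, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $\O$ be half-factorial. By Proposition \ref{length} we choose all $a_\P$ in $\O$, so that Lemma \ref{local} applies.

(i) Take an ideal class of order $h>1$. By (D), there are primes in this class and in its inverse. A generator of their product has $\lambda=2/h$. This is an integer, so $h=2$. If there were two distinct nontrivial classes, then primes from these two classes and from their product would multiply to a principal ideal whose generator has $\lambda=3/2$. Hence $|\Pic(\O_K)|\le2$.

(iii) An atom of $\O_{\p_i}$ is associated in $\O_{\p_i}$ to a product of atoms of $\O$, and hence to a single atom $u$ of $\O$. Its value is $\val_i(u)\le h_i\lambda(u)=h_i$. As $h_i\le2$, Proposition \ref{exponent}(c) gives $k_i\le2h_i$. Since atoms have positive value, and $h_i=1$ when $\P_i$ is principal, this is (iii).

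(ii) By Proposition \ref{exponent}(a), there are $t_i\in\O$ with $\val_i(t_i)=1$. Replacing $t_i$ by $a_i^2+t_i\prod_{j\ne i}a_j$, we also have $\val_j(t_i)=0$ for $j\ne i$. Let $0\ne x\in\O_K$, and put $y=\prod_i t_i^{\val_i(x)}\in\O$. Then $(x/y)\O_K$ is coprime to $\f$, so (D) yields a prime element $\pi=\gamma x/y$ of $\O_K$ with $\pi y-x=(\gamma-1)x\in\f$. By Proposition \ref{length}, applied to the prime $\pi\O_K$, there is $\varepsilon\in\O_K^\times$ with $\varepsilon\pi\in\O$. Hence $\varepsilon x\in\varepsilon\pi y+\f\subseteq\O$.

\medskip
\emph{Sufficiency.} Assume (i)--(iii). Then Lemma \ref{local} applies, and so does Proposition \ref{exponent} with $h=h_i$. It suffices to show that $\lambda(x)=1$ for every atom $x$ of $\O$, for then every factorization of an element $a$ has length $\lambda(a)$.

If $\val_\P(x)\ge h_\P$ for some $\P$, put $d=a_\P$. Otherwise, by (i), $x\O_K$ is a product of at least two distinct non-principal primes, each occurring once, and we let $d$ generate the product of two of them. Either way, $d$ divides $x$ in $\O_K$, and
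\[
\lambda(d)=1,\qquad \val_i(d)\in\{0,\ h_i,\ \val_i(x)\}\quad\text{for all } i.
\]
So $x$ has a divisor $d_i$ in $\O_{\p_i}$ with $\val_i(d_i)=\val_i(d)$: take $1$, the divisor from Proposition \ref{exponent}(b), or $x$ itself.

By the Chinese Remainder Theorem, there is $z\in\O_K$ with $\val_i(z-d_i/d)\ge k_i$ for all $i$. Since $\val_i(d_i/d)=0$, we have $\val_i(z)=0$ and $\val_i(zd/d_i-1)\ge k_i$. By (ii), write $z=\varepsilon w$ with $\varepsilon\in\O_K^\times$ and $w\in\O$. By Lemma \ref{local}(a) and (c), both $w$ and $zd/d_i$ are units of $\O_{\p_i}$. Therefore $\varepsilon d\in d_i\O_{\p_i}^\times$ for every $i$.

Thus $\varepsilon d$ and $x/(\varepsilon d)$ lie in $\O_K$ and in every $\O_{\p_i}$, hence in $\O$ by Lemma \ref{local}(b). Since $x$ is an atom and $\varepsilon d$ is a nonunit, $x/(\varepsilon d)$ is a unit. Hence $\lambda(x)=\lambda(d)=1$.
\end{proof}

For squarefree conductors, that is, for seminormal orders, we recover a form of the known criterion (compare \cite[Theorem 6.2]{GKR} and \cite[Corollary 4.6]{Ra1}).

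\begin{corollary}
An order with squarefree conductor is half-factorial if and only if it satisfies {\rm(i)} and {\rm(ii)}.
\end{corollary}

\begin{proof}
Under (ii), $\O_{\p_i}$ contains all elements of positive value, by Lemma \ref{local}(c). Its atoms therefore have value $1$, and (iii) holds.
\end{proof}

\begin{example}
For the classical example $\O=\mathbb Z[\sqrt{-3}]$, the ring $\O_K$ is a principal ideal domain and $\f=2\O_K$ is prime. The cube roots of unity represent the three nonzero classes modulo $\f$, which gives (ii). So $\O$ is half-factorial.
\end{example}

\end{document}
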